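\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\textnormal{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cV}{\mathcal{V}}

\title[Null configurations and nodal bubbling]{Null configurations of point charges and bubbling of nodal solutions to the fractional Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether sign-changing solutions of the conformally invariant equation of order $2s$ in $\R^n$ can split into finitely many standard bubbles. A conjecture of Bahri and Xu predicts an obstruction for the Laplacian in $\R^3$: in no finite system of point charges can all potentials and all forces vanish. We construct such systems in every dimension $n\ge3$ for a dense set of orders, and also for $(-\Delta)^3$ in $\R^8$. It follows that solutions of bounded energy fail to be compact modulo conformal maps on every interval of orders. The single order $s=1$ is not decided.
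\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the compactness of sign-changing solutions to
\begin{equation}\label{eq:flat}
(-\Delta)^s u=|u|^{p-1}u\quad\text{in }\R^n,\qquad p=\frac{n+2s}{n-2s},
\end{equation}
where $n\ge3$ and $s\in(0,n/2)$. Throughout, we write
\[
\alpha=n-2s\in(0,n).
\]
The positive solutions of finite energy form a single orbit of the conformal group, see \cite{CLO06}, and are called bubbles. The concentration-compactness principle \cite{Lio85,Str84,Ger98} leaves open the possibility that a sequence of solutions with bounded energy splits into several bubbles of both signs. Our aim is to show that this does happen.

Seen from a distance, a concentrated bubble is a point charge for the kernel $|\xi|^{-\alpha}$. Given $m\ge2$ distinct points $\xi_1,\dots,\xi_m\in\R^n$ and charges $q_1,\dots,q_m\in\R\setminus\{0\}$, we set
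\[
V_i(\xi)=\sum_{j\ne i}\frac{q_j}{|\xi-\xi_j|^{\alpha}}.
\]
To leading order, the scales and the centers of the bubbles are in equilibrium when
\begin{equation}\label{eq:null}
V_i(\xi_i)=0\quad\text{and}\quad\nabla V_i(\xi_i)=0\qquad\text{for }i=1,\dots,m.
\end{equation}
We call a solution of \eqref{eq:null} a \emph{null configuration of exponent $\alpha$}. For $n=3$ and $s=1$, Bahri and Xu \cite{BX07} conjectured that
\begin{equation}\label{eq:BX}
\sum_{i=1}^m V_i(\xi_i)^2+\max_{i}|q_i\nabla V_i(\xi_i)|\ge c(m)\sum_{i\ne j}\frac{q_j^2}{|\xi_i-\xi_j|^2}
\end{equation}
with $c(m)>0$. This is a quantitative way of saying that there are no null configurations. Our first result shows that, for a dense set of orders, no inequality of this type holds.

\begin{theorem}\label{thm:null}
Let $n\ge3$. The set of $\alpha\in(0,n)$ for which $\R^n$ contains a null configuration of exponent $\alpha$ is dense in $(0,n)$. If $n\ge7$, then $\R^n$ contains a null configuration of exponent $2$ with $19$ points.
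\end{theorem}

The second assertion covers local equations, namely those for $(-\Delta)^k$ in $\R^{2k+2}$ with $k\ge3$.

The consequences for \eqref{eq:flat} are best stated on the sphere $\Sn\subset\R^{n+1}$, where all integrals are taken with respect to the uniform probability measure. Let $A_s$ be the operator which multiplies spherical harmonics of degree $\ell$ by
\[
\lambda_\ell=\prod_{j=0}^{\ell-1}\frac{j+n/2+s}{j+n/2-s},
\]
so that $\lambda_0=1$ and $\lambda_1=p$. We equip $H^s(\Sn)$ with the scalar product $\langle u,v\rangle_s=\int uA_sv$ and the associated norm $\|\cdot\|_s$. After stereographic projection and multiplication by a constant, \eqref{eq:flat} becomes
\begin{equation}\label{eq:sphere}
A_su=|u|^{p-1}u\quad\text{on }\Sn.
\end{equation}
A conformal map $\gamma$ of $\Sn$ with Jacobian $J_\gamma$ acts on solutions by $\gamma_su=J_\gamma^{1/(p+1)}u\circ\gamma$. The bubbles are the images of the constant function $1$, that is,
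\begin{equation}\label{eq:bubble}
U^s_{x,t}(y)=(\cosh t-\sinh t\;x\cdot y)^{-\alpha/2},\qquad x\in\Sn,\ t\ge0.
\end{equation}

Our second result turns the configurations of Theorem \ref{thm:null} into exact solutions.

\begin{theorem}\label{thm:bubbling}
Let $n\ge3$. There is a dense set $\mathcal S_n\subset(0,n/2)$, which contains $(n-2)/2$ if $n\ge7$, with the following property. For every $s\in\mathcal S_n$ there are distinct points $x_1,\dots,x_m\in\Sn$, signs $\sigma_1,\dots,\sigma_m$ which are not all equal, orders $s_k\to s$, parameters $t_{i,k}\to\infty$, and weak solutions $u_k\in H^{s_k}(\Sn)$ of \eqref{eq:sphere} with order $s_k$, such that
\[
\Big\|u_k-\sum_{i=1}^m\sigma_iU^{s_k}_{x_i,t_{i,k}}\Big\|_{s_k}\to0\quad\text{and}\quad\|u_k\|_{s_k}^2\to m.
\]
\end{theorem}

In particular, an a priori estimate for nodal solutions of bounded energy cannot be locally uniform in $s$ near any order, including $s=1$.

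\begin{corollary}\label{cor:noncompact}
Let $n\ge3$ and let $I\subset(0,n/2)$ be a nonempty open interval. Then there are orders $s_k\to s\in I$ and sign-changing solutions $u_k$ of \eqref{eq:sphere} with order $s_k$ such that
\[
\sup_k\|u_k\|_{s_k}<\infty\quad\text{and}\quad\inf_{\gamma}\|\gamma_{s_k}u_k\|_{L^\infty(\Sn)}\to\infty,
\]
where the infimum is taken over all conformal maps of $\Sn$.
\end{corollary}

Let us compare these statements with earlier work. Inequality \eqref{eq:BX} arose in the Morse lemma at infinity for the sign-changing Yamabe problem. It was verified for $m\le3$, see \cite{Xu06,BX07}. Chen, Ge, Jia and Lu \cite{CGJL21} reduced it to the nonexistence of solutions to systems of the type \eqref{eq:null}, and proved it for collinear points and for $m\le5$. To our knowledge, the literature contains no null configuration in $\R^3$ for any positive exponent.

Sign-changing solutions of \eqref{eq:flat} with $s=1$ were first found by Ding \cite{Din86}. Del Pino, Musso, Pacard and Pistoia \cite{dPMPP11,dPMPP13} built solutions from one positive bubble and many negative bubbles placed on circles or tori. We refer to \cite{MM21} for further configurations and to \cite{GM16} for the fractional Laplacian. In these constructions the small parameter is the reciprocal of the number of bubbles, so the energy tends to infinity as the bubbles concentrate. In Theorem \ref{thm:bubbling} the number of bubbles is fixed. Nodal blow-up with bounded energy is known on certain non-round manifolds, see Premoselli and V\'etois \cite{PV22}. Here the sphere is round and every equation in the sequence is conformally invariant.

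System \eqref{eq:null} asks for a critical point of a function that is homogeneous in the charges, so it is overdetermined by one condition. As in \cite{dPMPP13}, we place the points on a lattice in the Clifford torus. We turn the lattice by $45$ degrees and let the signs alternate in one of its two directions. Symmetry then removes all the forces for every aspect ratio of the lattice, and the remaining condition becomes, in the limit, the vanishing of an alternating Epstein zeta function. The passage to solutions uses the finite-dimensional reduction of Bahri \cite{Bah89} and Rey \cite{Rey90}, with the order $s$ as one of the unknowns.

\begin{remark}
Our results stop short of the classical case. We do not know whether $\R^3$ contains a null configuration of exponent exactly $1$, so \eqref{eq:BX} itself remains open. Theorem \ref{thm:null} shows that a proof valid for all $m$ cannot extend to any interval of exponents. Moreover, the orders $s_k$ in Theorem \ref{thm:bubbling} are allowed to vary, and we do not prove noncompactness at one fixed order.
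\end{remark}

The paper has two further sections. Section \ref{sec:null} contains the construction of the null configurations and the proof of Theorem \ref{thm:null}. In Section \ref{sec:reduction} we carry out the reduction. We estimate the interaction of the bubbles in Section \ref{ssec:interaction}, correct the approximate solution in Section \ref{ssec:correction}, and prove Theorem \ref{thm:bubbling} and Corollary \ref{cor:noncompact} in Section \ref{ssec:main}.

\section{Construction of null configurations}\label{sec:null}

In this section, we work with configurations on $\Sn$ whose symmetry takes care of the second condition in \eqref{eq:null}. Distances are chordal.

\begin{assumption}\label{ass:rigid}
The set $\Xi\subset\Sn$ is finite, $\sigma:\Xi\to\{\pm1\}$ is not constant, and $G\subset O(n+1)$ is a finite group preserving $\Xi$. For every $g\in G$ there is $\chi(g)\in\{\pm1\}$ with $\sigma_{gx}=\chi(g)\sigma_x$ for all $x\in\Xi$. For every $x\in\Xi$, the only vectors fixed by the stabilizer $G_x$ are the multiples of $x$.
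\end{assumption}

Note that $\chi=1$ on $G_x$. Let $\Xi_1,\dots,\Xi_r$ be the orbits of $G$ in $\Xi$. For $\mu\in(0,\infty)^r$ and $x\in\Xi_i$ we write $\mu_x=\mu_i$ and
\begin{equation}\label{eq:V}
\cV_i(\alpha,\mu)=\sigma_x\sum_{z\in\Xi\setminus\{x\}}\frac{\sigma_z\mu_z}{|x-z|^{\alpha}}.
\end{equation}
This number does not depend on the choice of $x\in\Xi_i$. We call a zero of $\cV=(\cV_1,\dots,\cV_r)$ \emph{stable} if, with $\mu_1$ frozen, it is an isolated zero of $(\alpha,\mu_2,\dots,\mu_r)\mapsto\cV$ with nonzero Brouwer index. For $r=1$, this means that $\cV$ changes sign at an isolated zero.

\begin{lemma}\label{lem:transfer}
If Assumption \ref{ass:rigid} holds and $\cV(\alpha,\mu)=0$, then $\R^n$ contains a null configuration of exponent $\alpha$ with $|\Xi|$ points.
\end{lemma}

\begin{proof}
Fix $x\in\Xi$. The function $y\mapsto\sum_{z\ne x}\sigma_z\mu_z|y-z|^{-\alpha}$ on $\Sn$ vanishes at $x$ and is invariant under $G_x$. Its gradient at $x$ is a tangent vector fixed by $G_x$, and hence is zero.

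Let $\xi$ be the stereographic projection from a point outside $\Xi$. Then $|y-z|=\rho(y)\rho(z)|\xi(y)-\xi(z)|$ with a smooth positive function $\rho$. We place the charge $\sigma_z\mu_z\rho(z)^{-\alpha}$ at $\xi(z)$. The potential of the charges other than the one at $\xi(x)$ is $\rho^\alpha$ times the function above. It therefore vanishes at $\xi(x)$ together with its gradient.
\end{proof}

Let $a,b$ be positive integers with $a$ even. For $j,k\in\Z$ we put $\theta_j=\pi j/a$, $\varphi_k=\pi k/b$, and
\begin{equation}\label{eq:lattice}
x_{j,k}=\frac1{\sqrt2}\big(e^{i(\theta_j+\varphi_k)},e^{i(\theta_j-\varphi_k)},0\big)\in\mathbb C^2\times\R^{n-3},\qquad\sigma_{x_{j,k}}=(-1)^j.
\end{equation}
Two indices give the same point exactly when they differ by an element of $\Lambda=\Z(a,b)+\Z(a,-b)$. Thus there are $2ab$ points, and the signs are well defined because $a$ is even.

Let $G$ be generated by the maps which send $(z_1,z_2,w)$ to
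\[
\big(e^{i(\theta_j+\varphi_k)}z_1,e^{i(\theta_j-\varphi_k)}z_2,w\big),\qquad(z_2,z_1,w),\qquad(\bar z_1,\bar z_2,w),\qquad(z_1,z_2,-w).
\]
Each of them permutes the points and multiplies $\sigma$ by a constant, and $G$ acts transitively. The last three maps fix $x_{0,0}$, and their common fixed vectors are the multiples of $x_{0,0}$. Hence Assumption \ref{ass:rigid} holds with $r=1$. For $\mu_1=1$, the function \eqref{eq:V} is
\[
\cV_{a,b}(\alpha)=\sum_{0\ne(j,k)\in\Z^2/\Lambda}(-1)^j(2-2\cos\theta_j\cos\varphi_k)^{-\alpha/2}.
\]
Its limit involves the theta functions
\[
\vartheta_3(\varrho)=\sum_{k\in\Z}e^{-\varrho k^2},\qquad\vartheta_4(\varrho)=\sum_{j\in\Z}(-1)^je^{-\varrho j^2}=\prod_{k\ge1}\tanh\frac{k\varrho}2.
\]
The product formula is due to Gauss, see \cite[Chapter 2]{And76}. For $\tau>0$ we define
\begin{equation}\label{eq:zeta}
\zeta_\tau(\alpha)=\frac1{\Gamma(\alpha/2)}\int_0^\infty\big(\vartheta_4(\tau^2\varrho)\vartheta_3(\varrho)-1\big)\varrho^{\alpha/2-1}\,\d\varrho.
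\end{equation}
The expression in parentheses decays exponentially as $\varrho\to\infty$. By Poisson summation, it tends to $-1$ as $\varrho\to0$. Hence $\zeta_\tau$ is holomorphic in $\{\operatorname{Re}\alpha>0\}$.

\begin{lemma}\label{lem:limit}
Let $\alpha,\tau>0$. If $a\to\infty$ through even integers and $b/a\to\tau$, then
\[
(\pi/b)^\alpha\cV_{a,b}(\alpha)\to\zeta_\tau(\alpha).
\]
\end{lemma}

\begin{proof}
Let
\[
D(\theta,\varphi)=2-2\cos\theta\cos\varphi=2\sin^2\tfrac{\theta+\varphi}2+2\sin^2\tfrac{\theta-\varphi}2.
\]
Define $F(j,k)=(\pi/b)^\alpha D(\theta_j,\varphi_k)^{-\alpha/2}$ outside $\Lambda$ and $F=0$ on $\Lambda$. Then $F$ converges pointwise to the function $F_\tau$ given by $F_\tau(j,k)=(\tau^2j^2+k^2)^{-\alpha/2}$ and $F_\tau(0,0)=0$. Since $F_\tau$ need not be summable, we introduce
\[
TF(j,k)=\tfrac14\big(2F(j,k)-F(j+1,k)-F(j-1,k)\big).
\]
Shifting the index in the finite group $\Z^2/\Lambda$ gives
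\[
(\pi/b)^\alpha\cV_{a,b}(\alpha)=\sum_{\Z^2/\Lambda}(-1)^jF(j,k)=\sum_{\Z^2/\Lambda}(-1)^jTF(j,k).
\]
We use representatives with $|\theta_j\pm\varphi_k|\le\pi$. On the larger region $|\theta\pm\varphi|\le3\pi/2$, the function $D$ is comparable to $\theta^2+\varphi^2$, while $|\partial_\theta D|\le2|\theta|$ and $|\partial^2_\theta D|\le2$. Therefore $|\partial_\theta^2D^{-\alpha/2}|\le C(\theta^2+\varphi^2)^{-\alpha/2-1}$ there. For large $a$ and all representatives, this yields
\[
|TF(j,k)|\le C(1+|j|+|k|)^{-\alpha-2}.
\]
For the finitely many indices near the origin, this bound follows from the pointwise convergence. By dominated convergence, the sums tend to $\sum_{\Z^2}(-1)^jTF_\tau(j,k)$.

The same estimate shows that this series is holomorphic in $\{\operatorname{Re}\alpha>0\}$. For $\alpha>2$ it equals $\sum_{\Z^2}(-1)^jF_\tau(j,k)$, which is $\zeta_\tau(\alpha)$ by the formula $\Gamma(\alpha/2)Q^{-\alpha/2}=\int_0^\infty e^{-\varrho Q}\varrho^{\alpha/2-1}\,\d\varrho$. The identity theorem completes the proof.
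\end{proof}

\begin{lemma}\label{lem:dense}
Every nonempty open interval $J\subset(0,\infty)$ contains a stable zero of $\cV_{a,b}$ for some $a$ and $b$.
\end{lemma}

\begin{proof}
By the product formula, $\vartheta_4$ increases strictly from $0$ to $1$. Thus, for fixed $\alpha>0$, the function $\tau\mapsto\zeta_\tau(\alpha)$ is continuous and strictly increasing. By monotone convergence, it tends to $-\infty$ as $\tau\to0$. As $\tau\to\infty$, it has a limit in $(0,\infty]$, since $\vartheta_3>1$. Hence it has exactly one zero $\tau(\alpha)$.

Suppose that $\tau(\alpha)$ equals a constant $\tau$ on $J$. Then $\zeta_\tau$ vanishes identically. This contradicts the injectivity of the Mellin transform, because the expression in parentheses in \eqref{eq:zeta} is not identically zero.

Consequently, there are $\alpha_1,\alpha_2\in J$ and $\tau$ with $\tau(\alpha_1)<\tau<\tau(\alpha_2)$, that is, $\zeta_\tau(\alpha_1)>0>\zeta_\tau(\alpha_2)$. By Lemma \ref{lem:limit}, we have $\cV_{a,b}(\alpha_1)>0>\cV_{a,b}(\alpha_2)$ for large even $a$ and $b=\lfloor\tau a\rfloor$. Since $\cV_{a,b}$ is real analytic, it changes sign at an isolated zero between $\alpha_1$ and $\alpha_2$.
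\end{proof}

\begin{remark}
For $a=2$ and $b=4$, the points \eqref{eq:lattice} form two regular octagons of opposite signs in orthogonal planes. One computes $\cV_{2,4}(1)\approx-0.047$ and $\cV_{2,4}(2)=5/4$. So $\R^3$ contains a null configuration with $16$ points for some $s\in(1/2,1)$.
\end{remark}

The example with an integer exponent has two orbits.

\begin{lemma}\label{lem:nineteen}
Let $n\ge7$. There is a set of $19$ points satisfying Assumption \ref{ass:rigid} with $r=2$ for which $\alpha=2$, $\mu=(3,2)$ is a stable zero of $\cV$.
\end{lemma}

\begin{proof}
Write $\R^{n+1}=\R^2\times\R^6\times\R^{n-7}$. Let $\Xi_1$ be a regular heptagon on the unit circle of the first factor, and let $\Xi_2=\{\pm e_1,\dots,\pm e_6\}$ in the second factor. We take $\sigma=1$ on $\Xi_1$ and $\sigma=-1$ on $\Xi_2$. Assumption \ref{ass:rigid} holds for the product of the dihedral group, the group of signed permutations of $\R^6$, and $\{\pm\mathrm{Id}\}$ on the last factor. We have
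\[
2^{\alpha/2}\cV(\alpha,\mu)=\big(S_1(\alpha)\mu_1-12\mu_2,\ S_2(\alpha)\mu_2-7\mu_1\big),
\]
where
\[
S_1(\alpha)=\sum_{j=1}^6\Big(2\sin^2\frac{\pi j}7\Big)^{-\alpha/2},\qquad S_2(\alpha)=10+2^{-\alpha/2}.
\]
The identity $\sum_{j=1}^{k-1}\sin^{-2}(\pi j/k)=(k^2-1)/3$ gives $S_1(2)=8$, and $S_2(2)=21/2$. Hence $\cV$ vanishes at $\alpha=2$, $\mu=(3,2)$.

At this point, the Jacobian determinant of $2^{\alpha/2}\cV$ with respect to $(\alpha,\mu_2)$ is $3S_1'S_2+24S_2'=3(S_1S_2)'$. The function $S_1S_2$ is a sum of exponentials and is therefore convex. It equals $66$ at $\alpha=0$ and $84$ at $\alpha=2$, so its derivative at $\alpha=2$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Apply Lemma \ref{lem:transfer} to the zeros found in Lemmas \ref{lem:dense} and \ref{lem:nineteen}.
\end{proof}

\section{Finite-dimensional reduction}\label{sec:reduction}

In this section, $(\Xi,\sigma,G)$ is fixed and satisfies Assumption \ref{ass:rigid}. The parameters $(\alpha,\mu)$ range over a compact set $\mathcal P\subset(0,n)\times(0,\infty)^r$, and $t$ is large. All constants and all limits as $t\to\infty$ are uniform on $\mathcal P$. We drop the index $s$ and put $f(u)=|u|^{p-1}u$.

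We use two classical facts, see \cite{Lie83,Bec93}. The first is the sharp Sobolev inequality together with its dual form,
\begin{equation}\label{eq:sobolev}
\|u\|_{L^{p+1}}\le\|u\|,\qquad\|A^{-1}g\|\le\|g\|_{L^{(p+1)/p}}.
\end{equation}
The second is that $u\mapsto\gamma_su$ is an isometry of $H^s(\Sn)$ for every conformal map $\gamma$, and
\begin{equation}\label{eq:covariance}
A(\gamma_su)=J_\gamma^{p/(p+1)}(Au)\circ\gamma.
\end{equation}
The weak solutions of \eqref{eq:sphere} are the zeros of $\Phi(u)=u-A^{-1}f(u)$.

Let $\eta=e^{-\alpha t/2}$, and define $t_x$ for $x\in\Xi$ by $e^{-\alpha t_x/2}=\mu_x\eta$. We write $U_x=U_{x,t_x}$, and we denote by $\dot U_x$ the derivative of this function with respect to $t_x$. Then $AU_x=U_x^p$ and $A\dot U_x=pU_x^{p-1}\dot U_x$. Finally, we set
\[
W=\sum_{x\in\Xi}\sigma_xU_x,\qquad Z_i=\sum_{x\in\Xi_i}\sigma_x\dot U_x,\qquad R=f(W)-\sum_{x\in\Xi}\sigma_xU_x^p.
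\]
The goal of the section is the following theorem, which is proved in Section \ref{ssec:main}.

\begin{theorem}\label{thm:reduction}
Let $(\alpha^0,\mu^0)$ be a stable zero of $\cV$ with $\alpha^0\in(0,n)$. Then there are $t_k\to\infty$, $(\alpha^k,\mu^k)\to(\alpha^0,\mu^0)$, and weak solutions $u_k$ of \eqref{eq:sphere} with order $s_k=(n-\alpha^k)/2$, such that $\|u_k-W_k\|_{s_k}\to0$. Here $W_k$ is the function $W$ with parameters $(\alpha^k,\mu^k,t_k)$.
\end{theorem}

\subsection{Interaction of bubbles}\label{ssec:interaction}

Since $\cosh t-\sinh t\;x\cdot y=e^{-t}+\frac12\sinh t\,|x-y|^2$, formula \eqref{eq:bubble} gives
\begin{equation}\label{eq:pointwise}
C^{-1}\eta\le U_x(y)\le C\eta|x-y|^{-\alpha},\qquad|\dot U_x|\le\tfrac\alpha2U_x.
\end{equation}
Moreover, uniformly for $y$ outside any neighborhood of $x$,
\begin{equation}\label{eq:farfield}
\eta^{-1}U_x(y)\to2^\alpha\mu_x|x-y|^{-\alpha},\qquad\dot U_x(y)/U_x(y)\to-\tfrac\alpha2.
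\end{equation}

Let $\Omega_x$ be the set of points of $\Sn$ which are closer to $x$ than to every other point of $\Xi$. On $\Omega_x$ we define
\[
U=U_x,\qquad h=\eta/U_x,\qquad B=W-\sigma_xU_x.
\]
This defines $U$, $h$ and $B$ almost everywhere. By \eqref{eq:pointwise}, we have $h\le C$ and $|B|\le CUh$. On $\Omega_x$ we also have $U_z\le CUh$ for all $z\ne x$.

We fix $\beta\in(1,2]$ such that $\beta\alpha<n$ on $\mathcal P$. Then $\beta<p$, because $p=2n/\alpha-1>n/\alpha$.

\begin{lemma}\label{lem:integrals}
We have $\int U^{p+1}h\le C\eta^2$ and $\int U^{p+1}h^\beta\le C\eta^{2\beta}$. In particular, $\langle U_x,U_z\rangle\le C\eta^2$ for $x\ne z$.
\end{lemma}

\begin{proof}
Let $\nu\in\{1,\beta\}$. Since $(p+1)\alpha=2n$ and $\nu\alpha<n$, the substitution $\rho=e^{-t}\rho'$ yields
\begin{equation}\label{eq:moment}
\int U_x^{p+1-\nu}\le C\int_0^\infty\big(e^{-t}+e^t\rho^2\big)^{-n+\nu\alpha/2}\rho^{n-1}\,\d\rho\le C\eta^{\nu}.
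\end{equation}
We multiply by $\eta^\nu$ and sum over $x$. The last assertion follows from $\langle U_x,U_z\rangle=\int U_x^pU_z$ and $U_x^pU_z\le CU^{p+1}h$.
\end{proof}

The next lemma identifies $\cV$ as the leading part of the error.

\begin{lemma}\label{lem:error}
For $i=1,\dots,r$, as $t\to\infty$,
\begin{gather}
\|R\|_{L^{(p+1)/p}}+\|AZ_i-f'(W)Z_i\|_{L^{(p+1)/p}}=o(\eta),\label{eq:error1}\\
\Big\||W|^{p-1}-\sum_xU_x^{p-1}\Big\|_{L^{(p+1)/(p-1)}}=o(1),\label{eq:error2}\\
-\eta^{-2}\int RZ_i=c_i(\alpha,\mu)\cV_i(\alpha,\mu)+o(1),\label{eq:error3}
\end{gather}
where $c_i$ is continuous and positive.
\end{lemma}

\begin{proof}
For $v$ in a bounded subset of $\R$, we have $|f(1+v)-1-pv|\le Cv^2$ and $\big||1+v|^{p-1}-1\big|\le C|v|$. We apply this on $\Omega_x$ with $v=\sigma_xB/U$. Since $\beta\le\min\{2,p\}$, we obtain
\begin{equation}\label{eq:Rexpansion}
R=pU^{p-1}B+O(U^ph^\beta),\qquad|W|^{p-1}=U^{p-1}+O(U^{p-1}h).
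\end{equation}
On $\Omega_x$ we also have $Z_i=\sigma_x\dot U_x+O(Uh)$ if $x\in\Xi_i$, and $Z_i=O(Uh)$ otherwise.

It follows that $|R|+|AZ_i-f'(W)Z_i|\le CU^ph$. By Lemma \ref{lem:integrals} and the boundedness of $h$, the left-hand side of \eqref{eq:error1} is at most $C\eta^{2p/(p+1)}=o(\eta)$. The function in \eqref{eq:error2} is bounded by $CU^{p-1}(h+h^{p-1})$. Its power of exponent $(p+1)/(p-1)$ is thus at most $CU^{p+1}h$, which proves \eqref{eq:error2}.

Next, \eqref{eq:Rexpansion} and Lemma \ref{lem:integrals} give
\[
\eta^{-2}\int RZ_i=\sum_{x\in\Xi_i}\sigma_x\int_{\Omega_x}\big(\eta^{-1}pU_x^{p-1}\dot U_x\big)\big(\eta^{-1}B\big)+O(\eta^{2\beta-2}).
\]
By \eqref{eq:farfield}, the second factor converges uniformly on $\Omega_x$ to $2^\alpha\sum_{z\ne x}\sigma_z\mu_z|\cdot-z|^{-\alpha}$. The first factor is bounded in $L^1$ by \eqref{eq:moment}, and it tends to zero uniformly outside any neighborhood of $x$. As $A1=1$, its integral over $\Sn$ is
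\[
\eta^{-1}\int A\dot U_x=\eta^{-1}\int\dot U_x\to-\alpha2^{\alpha-1}\mu_x\int|x-y|^{-\alpha}\,\d y.
\]
Here we used \eqref{eq:farfield} and the integrable bound in \eqref{eq:pointwise}. This proves \eqref{eq:error3} with $c_i=\alpha2^{2\alpha-1}|\Xi_i|\,\mu_i\int|x-y|^{-\alpha}\,\d y$.
\end{proof}

\subsection{Correction of the approximate solution}\label{ssec:correction}

We first recall the spectrum of the linearization at a single bubble, see for instance \cite{CFW13}. Let $\gamma^x$ be the conformal dilation with fixed points $\pm x$ and Jacobian $U_x^{p+1}$. It commutes with $G_x$. Let $E_{x,\ell}$ be the image under $\gamma^x_s$ of the space of spherical harmonics of degree $\ell$. These spaces form an orthogonal decomposition of $H^s(\Sn)$. By \eqref{eq:covariance}, the operator
\[
K_x\phi=A^{-1}(U_x^{p-1}\phi)
\]
acts on $E_{x,\ell}$ as multiplication by $1/\lambda_\ell$. In particular, $\dot U_x\in E_{x,1}$. Let $\Pi_x$ be the orthogonal projection onto $E_{x,1}$, and put
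\[
T_x=pK_x-\Pi_x,\qquad\mathcal M=\mathrm{Id}-\sum_{x\in\Xi}T_x.
\]

\begin{lemma}\label{lem:linear}
For large $t$, the operator $\mathcal M$ is invertible and $\|\mathcal M^{-1}\|\le C$.
\end{lemma}

\begin{proof}
The eigenvalues of $T_x$ are $p$, $0$, and $p/\lambda_\ell$ with $\ell\ge2$. They stay away from $1$, so $\|(\mathrm{Id}-T_x)^{-1}\|\le C$.

A unit vector in $E_{x,\ell}$ is bounded pointwise by $C_\ell U_x$. If $x\ne z$, and $\phi\in E_{x,\ell}$ and $\psi\in E_{z,\ell'}$ are unit vectors, then Lemma \ref{lem:integrals} gives
\[
|\langle\phi,\psi\rangle|=\lambda_\ell\Big|\int U_x^{p-1}\phi\psi\Big|\le C_{\ell,\ell'}\eta^2.
\]
For $L\ge1$, discarding the eigenspaces with $\ell>L$ changes $T_x$ by at most $p/\lambda_{L+1}$ in norm. This quantity tends to zero uniformly on $\mathcal P$ as $L\to\infty$. Hence $\|T_xT_z\|\to0$ as $t\to\infty$. Consequently, $\mathcal M$ differs by $o(1)$ from the product of the operators $\mathrm{Id}-T_x$, taken in any order, and the claim follows.
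\end{proof}

\begin{lemma}\label{lem:correction}
For large $t$ and all $(\alpha,\mu)\in\mathcal P$, there is $\phi\in H^s(\Sn)$ with $\|\phi\|=o(\eta)$ and
\[
\Phi(W+\phi)\in\operatorname{span}\{Z_1,\dots,Z_r\}.
\]
For fixed $t$, the numbers $\langle\Phi(W+\phi),Z_i\rangle$ depend continuously on $(\alpha,\mu)$.
\end{lemma}

\begin{proof}
We look for a zero of
\[
\mathcal G(\phi)=\Phi(W+\phi)+\sum_x\Pi_x\phi=\mathcal M\phi-A^{-1}\big(R+\mathcal N(\phi)\big),
\]
where $\mathcal N(\phi)=f(W+\phi)-f(W)-p\sum_xU_x^{p-1}\phi$. Let $\delta\le1$. By \eqref{eq:sobolev}, H\"older's inequality and \eqref{eq:error2}, the Lipschitz constant of $A^{-1}\mathcal N$ on $\{\|\phi\|\le\delta\}$ is at most
\[
p\sup_{\|\phi\|\le\delta}\Big\||W+\phi|^{p-1}-\sum_xU_x^{p-1}\Big\|_{L^{(p+1)/(p-1)}}\le C\delta^{\min\{1,p-1\}}+o(1).
\]
We fix $\delta$ small. By Lemma \ref{lem:linear}, for large $t$ we have
\begin{equation}\label{eq:bilipschitz}
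C^{-1}\|\phi-\psi\|\le\|\mathcal G(\phi)-\mathcal G(\psi)\|\le C\|\phi-\psi\|\qquad\text{if }\|\phi\|,\|\psi\|\le\delta.
\end{equation}
The contraction principle gives a unique zero $\phi$ of $\mathcal G$ in this ball. By \eqref{eq:error1}, it satisfies $\|\phi\|\le C\|A^{-1}R\|=o(\eta)$.

For $g\in G$, the isometry $L_gu=\chi(g)u\circ g^{-1}$ fixes $W$, commutes with $\Phi$, and satisfies $L_g\Pi_x=\Pi_{gx}L_g$. By uniqueness, $L_g\phi=\phi$. In particular, $\Pi_x\phi$ is invariant under $G_x$. By Assumption \ref{ass:rigid}, the $G_x$-invariant elements of $E_{x,1}$ form a line, which is spanned by $\dot U_x$. Hence $\Pi_x\phi=d_x\sigma_x\dot U_x$ with $d_x\in\R$, and $d_{gx}=d_x$ for all $g\in G$. Therefore $\Phi(W+\phi)=-\sum_x\Pi_x\phi$ is a linear combination of the $Z_i$.

To prove continuity, we pass to the fixed space $L^2(\Sn)$ by setting $w=A^{1/2}\phi$. Then $\mathcal G$ becomes
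\[
\widetilde{\mathcal G}(w)=A^{1/2}W+w-A^{-1/2}f\big(W+A^{-1/2}w\big)+\sum_xA^{1/2}\Pi_xA^{-1/2}w.
\]
If $w$ is a finite sum of spherical harmonics, then $\widetilde{\mathcal G}(w)\in L^2$ is continuous in $(\alpha,\mu)$. Indeed, $W$, $A^{-1/2}w$ and a basis of $E_{x,1}$ vary continuously in $C^\infty(\Sn)$, the $\lambda_\ell$ grow polynomially, and the operators $A^{-1/2}$ are contractions of $L^2$ which are strongly continuous in $s$. By the upper bound in \eqref{eq:bilipschitz}, this continuity extends to every $w$ with $\|w\|_{L^2}\le\delta$. By the lower bound, the zero of $\widetilde{\mathcal G}$ is continuous in $(\alpha,\mu)$. The same is then true of $\langle\Phi(W+\phi),Z_i\rangle=-\sum_x\langle\Pi_x\phi,Z_i\rangle$.
\end{proof}

The correction is too small to affect the leading order of the remaining equations.

\begin{corollary}\label{cor:reduced}
Let $\phi$ be as in Lemma \ref{lem:correction}. Then, for $i=1,\dots,r$,
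\[
\eta^{-2}\langle\Phi(W+\phi),Z_i\rangle\to c_i\cV_i\quad\text{uniformly on }\mathcal P.
\]
\end{corollary}

\begin{proof}
Let $Q=f(W+\phi)-f(W)-f'(W)\phi$. Then
\[
\langle\Phi(W+\phi),Z_i\rangle=-\int RZ_i+\int\big(AZ_i-f'(W)Z_i\big)\phi-\int QZ_i.
\]
The first term is given by \eqref{eq:error3}. The second is $o(\eta^2)$ by \eqref{eq:error1} and $\|\phi\|=o(\eta)$. For the third, we claim that
\begin{equation}\label{eq:Q}
|QZ_i|\le C\big(U^{p-1}\phi^2+|\phi|^{p+1}+\eta^{p+1}\big).
\end{equation}
Recall that $|W|+|Z_i|\le CU$. If $|W|\ge U/2$ and $|\phi|\le U/4$, then Taylor's formula gives $|Q|\le CU^{p-2}\phi^2$, and \eqref{eq:Q} follows. Otherwise, either $U<4|\phi|$ or $U<2|B|\le C\eta$. In both cases, \eqref{eq:Q} follows from $|QZ_i|\le C(U^{p+1}+|\phi|^{p+1})$.

Integrating \eqref{eq:Q} and using \eqref{eq:sobolev}, we obtain
\[
\int|QZ_i|\le C\big(\|\phi\|^2+\eta^{p+1}\big)=o(\eta^2).\qedhere
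\]
\end{proof}

\subsection{Proof of main results}\label{ssec:main}

We begin with the theorem stated at the start of this section.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We freeze $\mu_1=\mu_1^0$. Let $\mathcal P$ be a closed ball in the variables $(\alpha,\mu_2,\dots,\mu_r)$, centered at the stable zero and so small that it contains no other zero of $\cV$. Then $\cV$ has nonzero Brouwer degree on $\mathcal P$.

By Lemma \ref{lem:correction} and Corollary \ref{cor:reduced}, the map with components $c_i^{-1}\eta^{-2}\langle\Phi(W+\phi),Z_i\rangle$ is continuous on $\mathcal P$ and converges uniformly to $\cV$. For every large $t$, it therefore has a zero in $\mathcal P$. At this zero, $\Phi(W+\phi)$ lies in the span of the $Z_i$ and is orthogonal to each of them. Hence $\Phi(W+\phi)=0$.

The theorem follows by letting the radius of $\mathcal P$ tend to zero and choosing $t$ sufficiently large for each radius.
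\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bubbling}]
Let $\mathcal S_n$ consist of the numbers $(n-\alpha)/2$, where $\alpha\in(0,n)$ is the exponent of one of the stable zeros in Lemma \ref{lem:dense} or, if $n\ge7$, in Lemma \ref{lem:nineteen}. This set is dense in $(0,n/2)$, and it contains $(n-2)/2$ if $n\ge7$. The solutions are provided by Theorem \ref{thm:reduction}. Since $\|U_x\|=1$, Lemma \ref{lem:integrals} gives $\|u_k\|_{s_k}^2\to|\Xi|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noncompact}]
We take $s\in\mathcal S_n\cap I$ and the solutions $u_k$ of Theorem \ref{thm:bubbling}. Let $U_{1,k},\dots,U_{m,k}$ be the corresponding bubbles. By Lemma \ref{lem:integrals},
\[
\int u_kU_{i,k}^{p_k}=\langle u_k,U_{i,k}\rangle_{s_k}\to\sigma_i,
\]
so $u_k$ changes sign for large $k$.

Suppose that, along a subsequence, there are conformal maps which transform $u_k$ into functions $\widetilde u_k$ with $|\widetilde u_k|\le C$. They transform $U_{i,k}$ into bubbles $\widetilde U_{i,k}$, and
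\[
1-o(1)=|\langle\widetilde u_k,\widetilde U_{i,k}\rangle_{s_k}|\le C\int\widetilde U_{i,k}^{p_k}.
\]
By \eqref{eq:moment} with $\nu=1$, the parameters $t$ of the bubbles $\widetilde U_{i,k}$ remain bounded. Thus these bubbles are bounded from below by a positive constant, and so is
\[
\langle U_{1,k},U_{2,k}\rangle_{s_k}=\int\widetilde U_{1,k}^{p_k}\widetilde U_{2,k}.
\]
This contradicts Lemma \ref{lem:integrals}.
\end{proof}

\end{document}
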